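\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\g{\mathfrak{g}}

\begin{document}
\title[Blow-up for NLS outside an obstacle]{Finite-time blow-up for the focusing NLS outside an obstacle at and below the mass--energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with Dirichlet boundary condition outside a smooth compact obstacle of arbitrary shape, or in a smooth bounded domain. The power is $3<p\le5$ in dimension two and $\frac73<p\le3$ in dimension three. For the 3D cubic equation outside a strictly convex obstacle, Killip, Visan, and Zhang, and Duyckaerts, Landoulsi, and Roudenko, proved scattering on the small-gradient side of the ground state, below and at the mass--energy threshold. We treat the large-gradient side. If the mass is small compared with the length scale of the boundary, then every solution on this side, at or below the threshold, breaks down in finite time in both time directions. No symmetry or decay is assumed. Outside a ball and for $p<5$, the restriction on the mass is necessary up to a constant factor. In this range of powers, a blow-up conjecture of Landoulsi is therefore true for small mass and false for large mass.
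\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be an open set with nonempty, compact, smooth boundary. The main example is the exterior of a compact obstacle, but bounded domains are also allowed. We study the Dirichlet problem
\begin{equation*}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u+|u|^{p-1}u=0\quad\text{in }I\times\Omega,\\
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0\in H^1_0(\Omega),
\end{cases}
\tag{$\mathrm{NLS}_\Omega$}
\end{equation*}
in the range
\begin{equation}\label{range}
d\in\{2,3\},\qquad 1+\frac4d<p\le1+\frac4{d-1}.
\end{equation}
The critical regularity $s_c=\frac d2-\frac2{p-1}$ then lies in $(0,\frac12]$, and we put $\kappa=(1-s_c)/s_c$. The 3D cubic equation corresponds to $s_c=\frac12$ and $\kappa=1$. By a \emph{solution} on an interval $I\ni0$ we mean a function $u\in C(I;H^1_0(\Omega))\cap C^1(I;H^{-1}(\Omega))$ that satisfies \eqref{NLS} and has constant mass and energy,
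\[
M(u)=\int|u|^2\,dx,\qquad
E(u)=\int\Bigl[\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}\Bigr]dx.
\]
Functions in $H_0^1(\Omega)$ are always extended by zero to $\R^d$.

We begin with what is known on the whole space. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$ on $\R^d$. Below the level $M(Q)^\kappa E(Q)$, the size of the gradient decides the fate of a solution. For the 3D cubic equation, solutions with small gradient scatter \cite{HR,DHR}. Those with large gradient blow up if they are radial or have finite variance \cite{G,HR}. For general data, Holmer and Roudenko \cite{HR10} showed that the gradient is unbounded, and they conjectured that blow-up takes place in finite time. This was recently proved by Yang, and extended to other powers by Liu and Yang.

\begin{theorem}[Blow-up on $\R^d$, \cite{Y,LY}]\label{T:Rd}
Assume \eqref{range}, and let $u_0\in H^1(\R^d)$ satisfy
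\[
M(u_0)^\kappa E(u_0)<M(Q)^\kappa E(Q),\qquad
M(u_0)^\kappa\|\nabla u_0\|_{L^2}^2>M(Q)^\kappa\|\nabla Q\|_{L^2}^2.
\]
Then the solution on $\R^d$ blows up in finite time in both time directions.
\end{theorem}

The first inequality cannot be relaxed to an equality. At the threshold there is a solution $Q^+$ with large gradient that converges to $e^{it}Q$ as $t\to+\infty$; see Duyckaerts and Roudenko \cite{DR}, and Gustafson and Inui \cite{GI} for general threshold data.

A strictly convex obstacle does not change the scattering threshold, and scattering persists at the threshold itself.

\begin{theorem}[Scattering outside an obstacle, \cite{KVZ,DLR}]\label{T:scatter}
Let $d=p=3$, and let $\Omega$ be the exterior of a smooth, compact, strictly convex obstacle. If $u_0\in H^1_0(\Omega)$ satisfies
\[
M(u_0)E(u_0)\le M(Q)E(Q),\qquad
\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2},
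\]
then the solution to \eqref{NLS} is global and scatters in both time directions.
\end{theorem}

Much less is known about blow-up, because the virial identity on $\Omega$ contains a boundary term. Its sign is favorable in star-shaped domains, which were treated by Kavian \cite{K} along with some other domains for larger $p$. Outside a convex obstacle the sign is unfavorable. Landoulsi obtained the following results by modifying the variance.

\begin{theorem}[{\cite[Theorems~1.2 and~1.7]{L}}]\label{T:L}
Let $\Omega$ be the exterior of a smooth, compact, convex obstacle. Let $u_0$ belong to a space in which \eqref{NLS} is locally well-posed, and let $|x|u_0\in L^2$. The solution blows up in finite time in each of the following cases.
\begin{enumerate}
\item The obstacle is the ball $B(0,R)$ and $p\ge5$. Moreover, $E(u_0)<0$ if $d=3$, and $E(u_0)+M(u_0)/(8R^2)<0$ if $d=2$.
\item The obstacle is invariant under each reflection $x_k\mapsto-x_k$, and $0<s_c<1$. Moreover, $u_0$ is odd in each coordinate and satisfies the two inequalities of Theorem~\ref{T:Rd}.
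\end{enumerate}
\end{theorem}

He also treated convex obstacles close to a ball, for still larger powers, and he conjectured that these theorems remain valid for all $p>1+\frac4d$ \cite[Remark~1.6]{L}. For the 3D cubic equation outside a ball, these results leave open even the case of negative-energy data of finite variance, unless the data are odd in every variable.

We show that the answer depends on how the mass compares with the size of the boundary. Let $r(\Omega)\in(0,\infty)$ be the largest $r$ such that every point of $\partial\Omega$ lies on the boundary of two open balls of radius $r$, one contained in $\Omega$ and the other in its complement. Outside a ball of radius $R$ we have $r(\Omega)=R$. Since mass scales like length to the power $2s_c$, the condition
\begin{equation}\label{small}
M(u_0)\le c_0\,r(\Omega)^{2s_c}
\end{equation}
is scale invariant. Our main result is the following.

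\begin{theorem}\label{main}
Assume \eqref{range}. There are constants $c_0,C>0$, depending only on $d$ and $p$, with the following property. Let $u$ be a solution to \eqref{NLS} on $I$ that satisfies \eqref{small} and
\begin{equation}\label{hyp}
M(u_0)^\kappa E(u_0)\le M(Q)^\kappa E(Q),\qquad
M(u_0)^\kappa\|\nabla u_0\|_{L^2}^2>M(Q)^\kappa\|\nabla Q\|_{L^2}^2.
\end{equation}
Then $I$ is bounded. If the gap
\[
\g:=1-\frac{\max\{M(u_0)^\kappa E(u_0),0\}}{M(Q)^\kappa E(Q)}\in[0,1]
\]
is positive, then
\begin{equation}\label{lifespan}
|I|\le C\,M(u_0)^{1/s_c}\Bigl(1+\log\frac1\g\Bigr).
\end{equation}
\end{theorem}

The obstacle need not be convex, star-shaped, or connected, and $u_0$ is subject to no symmetry or decay condition. The constant $c_0$ does not depend on the gap, and the threshold $\g=0$ is included. In particular, under \eqref{small} there is no analogue of $Q^+$ on $\Omega$. Every nonzero $u_0$ with $E(u_0)\le0$ satisfies \eqref{hyp}; see \eqref{GN} below.

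Combining Theorems~\ref{T:scatter} and~\ref{main} gives a complete dichotomy.

\begin{corollary}\label{dichotomy}
Let $d=p=3$, and let $\Omega$ be the exterior of a smooth, compact, strictly convex obstacle. Let $u_0\in H^1_0(\Omega)$ satisfy $M(u_0)\le c_0r(\Omega)$ and $M(u_0)E(u_0)\le M(Q)E(Q)$. Then exactly one of the following holds.
\begin{enumerate}
\item $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, and the solution is global and scatters in both time directions.
\item $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, and $\|\nabla u(t)\|_{L^2}$ tends to infinity in finite positive time and in finite negative time.
\end{enumerate}
\end{corollary}

The same method excludes infinite-time blow-up slightly above the threshold.

\begin{theorem}\label{above}
Assume \eqref{range}. There is $\varepsilon_0=\varepsilon_0(d,p)>0$ such that every solution to \eqref{NLS} on $[0,\infty)$ satisfying \eqref{small} and
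\[
M(u_0)^\kappa E(u_0)\le(1+\varepsilon_0)M(Q)^\kappa E(Q)
\]
is bounded in $H^1_0(\Omega)$.
\end{theorem}

\begin{remark}
Condition \eqref{small} cannot be removed. Outside a ball of radius $R$, and for $p<5$, every mass larger than a constant multiple of $R^{2s_c}$ is carried by a global bounded solution of negative energy. This is an elementary consequence of the radial Sobolev inequality; see Appendix~\ref{S:large}. Thus the conjectured extension of Theorem~\ref{T:L}(1) is false for large mass whenever $1+\frac4d<p<5$. By Theorem~\ref{main}, it is true for small mass in the whole range $3<p<5$ when $d=2$, and for $\frac73<p\le3$ when $d=3$. We do not treat small mass for $d=3$ and $3<p<5$, and we do not determine the best constant $c_0$.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{main}}

After rescaling, $M(u)=M(Q)$ and $\varrho:=r(\Omega)$ is large. Put $\delta=\|\nabla u\|_{L^2}^2-\|\nabla Q\|_{L^2}^2$. Under \eqref{hyp}, $\delta$ stays positive and the virial functional $K$, defined in \eqref{K}, satisfies $K(u)\lesssim-\delta$.

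\subsubsection{Main difficulties}

A virial multiplier $X$ produces the boundary term $-\int_{\partial\Omega}|\partial_nu|^2X\cdot n$, where $n$ is the outer normal to $\Omega$. This term is not controlled by the $H^1$ norm. A multiplier localized near a fixed point is of no use either, since the solution may concentrate anywhere.

On $\R^d$, the second problem was solved by Yang \cite{Y}, who constructed a bounded multiplier that follows the mass of the solution. In \cite{Y,LY} it generates errors of size $\varepsilon\|\nabla u\|_{L^2}^2$, where $\varepsilon$ is taken small in terms of the gap $\g$. The bound for the multiplier tends to infinity as $\varepsilon\to0$. These estimates give nothing at the threshold. On a domain, they would also force the admissible mass to shrink to zero with $\g$.

\subsubsection{Strategy of the proof}

Let $X(t)$ be Yang's multiplier and let $B$ be its bound. We add $BN$ to it, where $N$ is a vector field with $N\cdot n\ge1$ that varies on the scale $\varrho$. The boundary term then has the good sign, at the price of an interior error of relative size $B/\varrho$. Controlling a boundary term by an extension of the normal is a classical device; see \cite{PV} for the Schr\"odinger equation.

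The main step is to show that one choice of $B$ works for all gaps, including $\g=0$. The virial expression of the ground state vanishes for \emph{every} vector field, and in particular for the field $X(t)+BN$ built from $u(t)$. When $\delta$ is small, we subtract this identity, taken at the nearest soliton. The errors then become a small multiple of $\delta$. The delicate term contains the second derivative of the multiplier. To control it, we use that the maximal function of the mass density of $u$ dominates the tails of the soliton. We obtain a continuous function $J(t)$ with
\[
J'\lesssim-\delta,\qquad |J|\lesssim\min\{\delta,\sqrt\delta\}.
\]
Below the threshold $\delta\gtrsim\sqrt\g$, and \eqref{lifespan} follows.

At the threshold, a forward-global solution must have $\int_0^\infty\delta\,dt<\infty$. Its mass then remains in a bounded region, so along a sequence of times it approaches a soliton at a bounded distance from $\partial\Omega$. This is incompatible with the boundary condition. The same conflict, between a bounded center and $\delta\to0$, is used on the scattering side in \cite{DLR,MMZ}. Ardila, Ma, and Wang \cite{AMW} use it on the large-gradient side for a repulsive potential, where they prove blow-up in finite or infinite time.

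\subsection{Organization of the paper}

Section~\ref{S:prelim} contains the variational estimates and the properties of the multiplier. The virial inequality on $\Omega$ is derived in Section~\ref{S:virial}, and its uniform monotonicity in Section~\ref{S:mono}. Section~\ref{S:rigid} excludes solutions for which $\delta$ is integrable. The main results are proved in Section~\ref{S:proof}, and the appendix deals with large mass.

\section{Preliminaries}\label{S:prelim}

Implicit constants depend only on $d$ and $p$. Integrals in $x$ are taken over $\R^d$, and $\langle\cdot,\cdot\rangle$ is the real $L^2$ inner product. We write
\[
j(f)=\Im(\bar f\nabla f),\qquad \nu=\frac{d(p-1)}4>1,\qquad b=\frac{p-1}{p+1}.
\]
The upper right Dini derivative is denoted by $D^+$. Recall that if $J$ and $\psi$ are continuous on $[t_1,t_2]$ and $D^+J\le\psi$ on $[t_1,t_2)$, then $J(t_2)-J(t_1)\le\int_{t_1}^{t_2}\psi\,dt$.

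\subsection{Local theory}

Outside a smooth, compact, strictly convex obstacle, \eqref{NLS} is locally well-posed in $H^1_0(\Omega)$ for energy-subcritical $p$. Moreover, $\|\nabla u(t)\|_{L^2}\to\infty$ at any finite endpoint of the maximal lifespan. See \cite{BGT,PV,I} and the summary in \cite[Proposition~1.1]{L}. We use these facts only for Corollary~\ref{dichotomy} and in the appendix. Theorems~\ref{main} and~\ref{above} apply to any solution in the sense defined above.

If $\varphi$ is real and smooth, and $\varphi$ and $\nabla\varphi$ are bounded, then pairing the equation with $i\varphi u\in H^1_0(\Omega)$ gives
\begin{equation}\label{mass}
\frac d{dt}\int\varphi|u|^2\,dx=2\int\nabla\varphi\cdot j(u)\,dx.
\end{equation}

\subsection{Scaling}

Let $u$ be a nonzero solution, and define $\lambda$ by $\lambda^{2s_c}=M(u)/M(Q)$. Then $\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ is a solution on $\lambda^{-2}I\times\lambda^{-1}\Omega$ with mass $M(Q)$. The quantities in \eqref{hyp} are unchanged. We may therefore assume that
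\begin{equation}\label{normal}
M(u)=M(Q),\qquad \varrho:=r(\Omega)\ge\varrho_0,
\end{equation}
where $\varrho_0=\varrho_0(d,p)\ge1$ will be fixed in Section~\ref{S:mono}. This corresponds to $c_0=M(Q)\varrho_0^{-2s_c}$ in \eqref{small}.

\subsection{Variational analysis}

For $f\in H^1(\R^d)$, set
\begin{equation}\label{K}
\delta(f)=\|\nabla f\|_{L^2}^2-\|\nabla Q\|_{L^2}^2,\qquad
K(f)=\|\nabla f\|_{L^2}^2-\frac{2\nu}{p+1}\|f\|_{L^{p+1}}^{p+1}.
\end{equation}
For a solution we write $\delta(t)=\delta(u(t))$. The Pohozaev identity reads $K(Q)=0$, and so
\begin{equation}\label{Kdelta}
K(f)=2\nu\bigl(E(f)-E(Q)\bigr)-(\nu-1)\delta(f).
\end{equation}
Suppose that $M(f)=M(Q)$, and let $a=\|\nabla f\|_{L^2}^2/\|\nabla Q\|_{L^2}^2$. The sharp Gagliardo--Nirenberg inequality \cite{W1} gives
\begin{equation}\label{GN}
\|f\|_{L^{p+1}}^{p+1}\le a^\nu\|Q\|_{L^{p+1}}^{p+1},\qquad
\frac{E(f)}{E(Q)}\ge\frac{\nu a-a^\nu}{\nu-1}.
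\end{equation}
The last expression is positive for $0<a\le1$, and it equals $1+O((a-1)^2)$ near $a=1$. Hence, if $\delta(f)>0$ and $E(f)\le(1-\g)E(Q)$ with $0\le\g\le1$, then
\begin{equation}\label{gap}
\delta(f)\gtrsim\sqrt\g.
\end{equation}

\subsection{Modulation near the ground state}

We call $q=e^{i\gamma}Q(\cdot-y)$ a \emph{soliton centered at $y$}. We use the bound $Q+|\nabla Q|\lesssim e^{-|x|}$ and two classical facts \cite{Lions,Kw,W1,W2}.

First, suppose that the $L^2$, $\dot H^1$, and $L^{p+1}$ norms of a sequence $f_n$ converge to those of $Q$. Then the $H^1$ distance from $f_n$ to the set of solitons tends to zero.

Second, let $L_+=-\Delta+1-pQ^{p-1}$ and $L_-=-\Delta+1-Q^{p-1}$. Then $L_-\ge0$, with kernel spanned by $Q$. The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by the functions $\partial_kQ$. Since $L_+Q=-(p-1)Q^p$ and $\langle L_+Q,Q\rangle<0$, the operator $L_+$ is coercive on the orthogonal complement of $Q^p,\partial_1Q,\dots,\partial_dQ$. Consequently, if $w=w_1+iw_2$ is orthogonal to $iQ$ and to each $\partial_kQ$, then
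\begin{equation}\label{coercive}
\|w\|_{H^1}^2\lesssim\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle+C\langle w_1,Q^p\rangle^2.
\end{equation}

The next lemma is a version of the modulation estimate in \cite{DR}, with an inequality in place of the energy constraint.

\begin{lemma}\label{modulation}
There is $\eta_1>0$ with the following property. If $f\in H^1(\R^d)$ satisfies
\[
M(f)=M(Q),\qquad0\le\delta(f)\le\eta_1,\qquad E(f)\le E(Q)+\delta(f)^2,
\]
then $\|f-q\|_{H^1}\lesssim\delta(f)$ for some soliton $q$.
\end{lemma}

\begin{proof}
By the energy bound and \eqref{GN}, $\|f\|_{L^{p+1}}^{p+1}=\|Q\|_{L^{p+1}}^{p+1}+O(\eta_1)$. The first fact above shows that $f$ is as close as we wish to a soliton in $H^1$ when $\eta_1$ is small. Choose the soliton nearest to $f$ in $L^2$. After a translation and a phase rotation, $f=Q+w$, where $\|w\|_{H^1}$ is small and $w$ is orthogonal to $iQ$ and to each $\partial_kQ$.

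The mass constraint gives $2\langle w_1,Q\rangle=-\|w\|_{L^2}^2$. The equation for $Q$ gives $\delta(f)=2\langle w_1,Q^p-Q\rangle+\|\nabla w\|_{L^2}^2$. Thus
\[
|\langle w_1,Q^p\rangle|\lesssim\delta(f)+\|w\|_{H^1}^2.
\]
Expanding $E+\frac12M$ at its critical point $Q$, and using $p>2$, we get
\[
\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle\le2\delta(f)^2+O(\|w\|_{H^1}^3).
\]
Now \eqref{coercive} yields $\|w\|_{H^1}^2\lesssim\delta(f)^2+\|w\|_{H^1}^3$, and the cubic term can be absorbed.
\end{proof}

\begin{corollary}\label{sign}
If $f\in H^1_0(\Omega)$ satisfies $M(f)=M(Q)$ and $E(f)\le E(Q)$, then $\delta(f)\ne0$. In particular, a solution satisfying \eqref{hyp} and \eqref{normal} has $\delta(t)>0$ on $I$.
\end{corollary}

\begin{proof}
If $\delta(f)=0$, then $f$ is a soliton by Lemma~\ref{modulation}. This is impossible, because $f$ vanishes on a ball. The second assertion follows by continuity.
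\end{proof}

\subsection{Yang's multiplier}\label{S:mult}

Let $m\ge0$ be a function on $\R$ with $\sqrt m\in H^1(\R)$ and $\int m=M(Q)$. Let $F(z)=\int_{-\infty}^zm$, and define the maximal function
\begin{equation}\label{maximal}
m^*(z)=\sup_{\ell>0,\ \pm}\ \frac2{\ell^2}\int_0^\ell(\ell-s)\,m(z\pm s)\,ds.
\end{equation}
It is positive and satisfies $m^*\ge m$. For $\theta>0$, let $g_\theta$ be the point nearest to $F/\theta$, in the $L^2$ distance, of the closed convex set
\begin{equation}\label{convex}
\{v\in F/\theta+L^2(\R;\R):\ v'\le1\text{ in }\mathcal D'(\R)\}.
\end{equation}
We import the following two properties. They were proved for Schwartz densities in \cite{Y}.

\begin{lemma}[{\cite[Lemmas~2.1 and~2.2]{LY}}]\label{YL}
The function $g_\theta$ is Lipschitz, $0\le g_\theta\le M(Q)/\theta$, and $g_\theta-F/\theta$ has compact support. Almost everywhere,
\[
g_\theta'=1\ \text{ on }\{m^*>\theta\},\qquad g_\theta'=m/\theta\ \text{ on }\{m^*\le\theta\}.
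\]
Moreover, $m^*\in H^1_{\mathrm{loc}}(\R)$ and
\[
\int_\R\frac{|(m^*)'|^2}{m^*}\,dz\lesssim\|(\sqrt m)'\|_{L^2}^2.
\]
\end{lemma}

Given $\theta_1>0$ and $L>1$, put $\theta_0=e^{-L}\theta_1$. Following \cite{Y}, define
\[
G[m]=\frac1L\int_{\theta_0}^{\theta_1}g_\theta\,\frac{d\theta}\theta.
\]
The computations in the next lemma are those of \cite{Y,LY}. We record \eqref{hprime} with the weight $m^*$, rather than $m$, because Section~\ref{S:mono} requires it.

\begin{lemma}\label{mult}
Let $G=G[m]$ and $h=G'$. Then $0\le G\le M(Q)/\theta_0$, $h\in H^1(\R)$, $0\le h\le1$, and $h=1$ on $\{m\ge\theta_1\}$. Moreover,
\begin{equation}\label{hprime}
\int_\R|h'|^2m^*\,dz\lesssim L^{-2}\|(\sqrt m)'\|_{L^2}^2.
\end{equation}
If $\widetilde m$ is a second such density and $\widetilde F-F\in L^2$, then $\widetilde G=G[\widetilde m]$ satisfies
\begin{equation}\label{monotone}
\langle\widetilde G-G,\widetilde F-F\rangle\ge0,\qquad
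\|\widetilde G-G\|_{L^2}\le\theta_0^{-1}\|\widetilde F-F\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The pointwise assertions follow by averaging Lemma~\ref{YL}. Since $G$ is bounded and monotone, $h\in L^1\cap L^\infty$. Let $\tau=\min\{\theta_1,\max\{m^*,\theta_0\}\}$. Then
\[
Lh=\log\frac\tau{\theta_0}+m\Bigl(\frac1\tau-\frac1{\theta_1}\Bigr),\qquad
Lh'=\Bigl(1-\frac m\tau\Bigr)\frac{\tau'}\tau+\Bigl(\frac1\tau-\frac1{\theta_1}\Bigr)m'.
\]
Here $\tau'=(m^*)'$ on $\{\theta_0<m^*<\theta_1\}$, and $\tau'=0$ almost everywhere else. Hence $h'\in L^2$, and
\[
L|h'|\le\frac{|(m^*)'|+|m'|}{m^*}.
\]
This gives \eqref{hprime}, by Lemma~\ref{YL} and the bound $|m'|^2\le4m^*|(\sqrt m)'|^2$.

If $\widetilde F-F\in L^2$, then $m$ and $\widetilde m$ define the same set \eqref{convex}. The projection onto a closed convex set is monotone and $1$-Lipschitz. Averaging these two properties in $\theta$ gives \eqref{monotone}.
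\end{proof}

Now let $f\in H^1(\R^d)$ have mass $M(Q)$. For each $k$, write $x=(z,x')$ with $z=x_k$, and set
\[
m_k(z)=\int_{\R^{d-1}}|f(z,x')|^2\,dx'.
\]
Since $f\in H^1(\R_z;L^2_{x'})$, we have
\begin{equation}\label{marginal}
\|(\sqrt{m_k})'\|_{L^2(\R)}\le\|\partial_kf\|_{L^2},\qquad
\sup_z\|f(z,\cdot)\|_{L^2_{x'}}\lesssim\|f\|_{H^1}.
\end{equation}
The second bound holds for every function in $H^1(\R^d)$. We define
\begin{equation}\label{X}
X[f](x)=\bigl(G[m_1](x_1),\dots,G[m_d](x_d)\bigr),\qquad B=\frac{\sqrt d\,M(Q)}{\theta_0},
\end{equation}
so that $|X[f]|\le B$.

\section{Virial inequalities on \texorpdfstring{$\Omega$}{the domain}}\label{S:virial}

For a real vector field $Y$ on $\R^d$, define
\begin{align*}
P_Y(f)&=\int Y\cdot j(f)\,dx,\\
\T_Y(f)&=\int\Bigl[2\Re\sum_{k,l}\partial_kY_l\,\partial_k\bar f\,\partial_lf
+\frac12\nabla(\dv Y)\cdot\nabla|f|^2-b\,(\dv Y)|f|^{p+1}\Bigr]dx.
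\end{align*}

\subsection{Virial inequality in the energy space}

\begin{lemma}\label{virial}
Let $Y$ be smooth, with $Y$, $\nabla Y$, and $\nabla^2Y$ bounded. Then $\T_Y(q)=0$ for every soliton $q$. If in addition $Y\cdot n\ge0$ on $\partial\Omega$, then every solution satisfies
\begin{equation}\label{virineq}
P_Y(u(t_2))-P_Y(u(t_1))\le\int_{t_1}^{t_2}\T_Y(u(t))\,dt,\qquad t_1<t_2.
\end{equation}
\end{lemma}

\begin{proof}
The operator $A=Y\cdot\nabla+\frac12\dv Y$ is skew-symmetric on $H^1_0(\Omega)$, and $P_Y(v)=\Im\int\bar v\,Av\,dx$. For $v\in H^2\cap H^1_0(\Omega)$, integration by parts gives the Rellich identity
\begin{equation}\label{rellich}
\begin{aligned}
-2\Re\int_\Omega\Delta\bar v\,Av\,dx
&=\int\Bigl[2\Re\sum_{k,l}\partial_kY_l\,\partial_k\bar v\,\partial_lv+\frac12\nabla(\dv Y)\cdot\nabla|v|^2\Bigr]dx\\
&\quad-\int_{\partial\Omega}|\partial_nv|^2\,Y\cdot n\,d\sigma.
\end{aligned}
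\end{equation}
By \eqref{range}, $H^1\subset L^{2p}$. Thus, for every $v\in H^1$,
\begin{equation}\label{nonlinear}
-2\langle|v|^{p-1}v,Av\rangle=-b\int(\dv Y)|v|^{p+1}\,dx.
\end{equation}
On $\R^d$ these identities hold without a boundary term. They give
\[
\T_Y(q)=-2\langle\Delta q+|q|^{p-1}q,Aq\rangle=-2\langle q,Aq\rangle=0.
\]

Let $\Delta_D$ be the Dirichlet Laplacian, and set
\[
u_\varepsilon=(1-\varepsilon\Delta_D)^{-2}u,\qquad
\mathcal N_\varepsilon=(1-\varepsilon\Delta_D)^{-2}\bigl(|u|^{p-1}u\bigr).
\]
Then $u_\varepsilon\in C^1(I;H^2\cap H^1_0)$ and $\partial_tu_\varepsilon=i(\Delta u_\varepsilon+\mathcal N_\varepsilon)$. Hence
\[
\frac d{dt}P_Y(u_\varepsilon)=-2\Re\int_\Omega\overline{(\Delta u_\varepsilon+\mathcal N_\varepsilon)}\,Au_\varepsilon\,dx.
\]
Apply \eqref{rellich}, discard the boundary term, and integrate in time. As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $H^1$ and $\mathcal N_\varepsilon\to|u|^{p-1}u$ in $L^2$, uniformly on $[t_1,t_2]$. Passing to the limit and using \eqref{nonlinear} gives \eqref{virineq}.
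\end{proof}

\subsection{A boundary corrector}

\begin{lemma}\label{corrector}
If $\varrho=r(\Omega)\ge1$, there is a smooth vector field $N$ on $\R^d$ with
\[
N\cdot n\ge1\ \text{ on }\partial\Omega,\qquad|N|\le2,\qquad|\nabla N|+|\nabla^2N|\lesssim\varrho^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathrm d$ be the signed distance to $\partial\Omega$, taken positive in $\Omega$. By the two-sided ball condition, $\mathrm d$ is smooth on $\{|\mathrm d|<\varrho\}$, and $|\nabla^2\mathrm d|\lesssim\varrho^{-1}$ on $\{|\mathrm d|\le\varrho/2\}$; see \cite[Section~14.6]{GT}. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi(0)=1$. The field $N_0=-\chi(\mathrm d/\varrho)\nabla\mathrm d$ equals $n$ on $\partial\Omega$, is bounded by $1$, and has Lipschitz constant $O(\varrho^{-1})$. Let $N$ be the mollification of $2N_0$ at scale $c\varrho$. If $c=c(d)$ is small, then $|N-2N_0|\le1$, and the stated bounds follow.
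\end{proof}

\begin{lemma}\label{frozen}
Let $f\in H^1(\R^d)$ have mass $M(Q)$. Then $\T_{X[f]}$ is continuous on $H^1(\R^d)$ and vanishes at every soliton. Moreover, \eqref{virineq} holds with $Y=X[f]+BN$ for every solution $u$.
\end{lemma}

\begin{proof}
Write $h_k=G[m_k]'$, viewed as a function of $x_k$. For $v\in H^1(\R^d)$,
\begin{equation}\label{TX}
\T_{X[f]}(v)=\sum_k\int\Bigl[2h_k|\partial_kv|^2+\frac12h_k'\,\partial_k|v|^2-b\,h_k|v|^{p+1}\Bigr]dx.
\end{equation}
By \eqref{marginal} and Sobolev embedding, the right-hand side is jointly continuous in $h_k\in H^1(\R)$ and $v\in H^1(\R^d)$. Let $X^\varepsilon$ be a mollification of $X[f]$. Then $|X^\varepsilon|\le B$, so $(X^\varepsilon+BN)\cdot n\ge0$ on $\partial\Omega$. Apply Lemma~\ref{virial} to $X^\varepsilon$ and to $X^\varepsilon+BN$, and let $\varepsilon\to0$. The limit is justified because $X^\varepsilon\to X[f]$ uniformly and the mollified slopes converge to $h_k$ in $H^1(\R)$.
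\end{proof}

\subsection{The moving multiplier}

For a solution satisfying \eqref{normal}, define
\begin{equation}\label{J}
Y(t)=X[u(t)]+BN,\qquad J(t)=P_{Y(t)}(u(t)).
\end{equation}
As on $\R^d$ \cite{Y}, the monotonicity \eqref{monotone} makes the motion of the multiplier harmless.

\begin{proposition}\label{moving}
The function $J$ is continuous on $I$, and $D^+J(t)\le\T_{Y(t)}(u(t))$ for every $t\in I$ with $t<\sup I$.
\end{proposition}

\begin{proof}
Let $F_k(t)$ and $G_k(t)$ be the cumulative mass and the multiplier associated with the $k$th marginal of $|u(t)|^2$. Let
\[
\pi_k(t,z)=\int_{\R^{d-1}}\Im(\bar u\,\partial_ku)(t,z,x')\,dx'.
\]
By \eqref{marginal}, $\pi_k\in C(I;L^1\cap L^2(\R))$. Apply \eqref{mass} with $\varphi(x)=\int_{x_k}^\infty\psi$, where $\psi\in C_c^\infty(\R)$ is arbitrary. This gives
\[
F_k(t+s)-F_k(t)=-2s\,\overline\pi_k,\qquad\overline\pi_k:=\frac1s\int_t^{t+s}\pi_k(t')\,dt'.
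\]
By \eqref{monotone}, the increment $\Gamma_k=G_k(t+s)-G_k(t)$ satisfies $\|\Gamma_k\|_{L^2}=O(|s|)$. It also satisfies $\langle\Gamma_k,\overline\pi_k\rangle\le0$ when $s>0$. Now
\[
J(t+s)-J(t)=P_{Y(t)}(u(t+s))-P_{Y(t)}(u(t))+\sum_k\langle\Gamma_k,\pi_k(t+s)\rangle.
\]
The right-hand side tends to zero with $s$, so $J$ is continuous. As $s\downarrow0$, Lemma~\ref{frozen} bounds the first difference by $s\,\T_{Y(t)}(u(t))+o(s)$. Finally,
\[
\langle\Gamma_k,\pi_k(t+s)\rangle\le\|\Gamma_k\|_{L^2}\|\pi_k(t+s)-\overline\pi_k\|_{L^2}=o(s).\qedhere
\]
\end{proof}

\section{Monotonicity up to the threshold}\label{S:mono}

We now fix the parameters. The point of the next proposition is that they do not depend on how small $\delta(f)$ is.

\begin{proposition}\label{key}
There are $\eta_0,\theta_1\in(0,1)$, $L>1$, and $\varrho_0\ge1$, depending only on $d$ and $p$, with the following property. Let $r(\Omega)\ge\varrho_0$, and let $f\in H^1(\R^d)$ satisfy
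\begin{equation}\label{region}
M(f)=M(Q),\qquad\delta(f)>0,\qquad E(f)\le E(Q)+\min\{\delta(f),\eta_0\}^2.
\end{equation}
Then
\begin{align}
\T_{X[f]+BN}(f)&\le-\frac{\nu-1}2\,\delta(f),\label{keyT}\\
\|j(f)\|_{L^1}&\lesssim\min\bigl\{\delta(f),\sqrt{\delta(f)}\bigr\}.\label{keyj}
\end{align}
\end{proposition}

\begin{proof}
Write $\delta=\delta(f)$, $X=X[f]$, and $h_k=G[m_k]'$. Until Step~3, implicit constants do not depend on the parameters being chosen. We require $\eta_0\le\min\{\eta_1,\frac{\nu-1}{4\nu}\}$. Then \eqref{Kdelta} and \eqref{region} give
\begin{equation}\label{Kneg}
K(f)\le-\frac{\nu-1}2\,\delta.
\end{equation}
By \eqref{TX}, every $v\in H^1(\R^d)$ satisfies $\T_X(v)=2K(v)+\sum_k\mathcal E_k(v)$, where
\[
\mathcal E_k(v)=\int\Bigl[-2(1-h_k)|\partial_kv|^2+b(1-h_k)|v|^{p+1}+\frac12h_k'\,\partial_k|v|^2\Bigr]dx.
\]
Here $h_k$ is built from $f$, whatever $v$ is. In view of \eqref{Kneg}, estimate \eqref{keyT} will follow from
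\begin{equation}\label{goal}
\mathcal R:=\sum_k\mathcal E_k(f)+B\,\T_N(f)\le|K(f)|.
\end{equation}

\emph{Step 1: the case $\delta\le\eta_0$.}
By Lemma~\ref{modulation}, $f=q+w$, where $q$ is a soliton centered at some $y$ and $\|w\|_{H^1}\lesssim\delta$. We have $K(q)=0$, and Lemmas~\ref{virial} and~\ref{frozen} give $\T_N(q)=\T_X(q)=0$. Hence $\sum_k\mathcal E_k(q)=0$, and
\[
\mathcal R=\sum_k\bigl[\mathcal E_k(f)-\mathcal E_k(q)\bigr]+B\bigl[\T_N(f)-\T_N(q)\bigr].
\]
By Lemma~\ref{corrector},
\begin{equation}\label{near0}
|\T_N(f)-\T_N(q)|\lesssim\varrho^{-1}\delta.
\end{equation}

Let $R\ge1$, and set $\mu_R=\min_{|z|\le R}\|Q(z,\cdot)\|_{L^2_{x'}}>0$. By \eqref{marginal},
\[
\sqrt{m_k(z)}\ge\mu_R-C\delta\qquad\text{for }|z-y_k|\le R.
\]
We require
\begin{equation}\label{req}
C\eta_0\le\frac{\mu_R}2,\qquad\theta_1\le\frac{\mu_R^2}4.
\end{equation}
Then $m_k\ge\theta_1$, and hence $h_k=1$, on $\{|z-y_k|\le R\}$. Thus $1-h_k$ is supported where $|x-y|\ge R$. We have the pointwise bounds
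\[
|\partial_kq|^2-|\partial_kf|^2\le2|\nabla q||\nabla w|,\qquad
\bigl||f|^{p+1}-|q|^{p+1}\bigr|\lesssim|q|^p|w|+|w|^{p+1}.
\]
Together with the decay of $Q$, they show that the terms of $\mathcal E_k(f)-\mathcal E_k(q)$ containing $1-h_k$ are at most
\begin{equation}\label{near1}
C\bigl(e^{-R/2}+\delta\bigr)\delta.
\end{equation}

It remains to treat the term containing $h_k'$. Since $\mu_R\le\mu_1$, the same argument gives $m_k\ge\mu_1^2/4$ on $[y_k-1,y_k+1]$. Given $z\in\R$, at least half of this interval lies on one side of $z$, within distance $1+|z-y_k|$. Taking $\ell=2(1+|z-y_k|)$ in \eqref{maximal}, we obtain
\[
m_k^*(z)\gtrsim\frac1{1+|z-y_k|}\gtrsim\int_{\R^{d-1}}|\nabla q(z,x')|^2\,dx'.
\]
We also have $m_k^*\ge m_k$, and
\[
\partial_k|f|^2-\partial_k|q|^2=2\Re\bigl(\bar f\,\partial_kw+\bar w\,\partial_kq\bigr).
\]
Therefore the Cauchy--Schwarz inequality, \eqref{hprime}, and \eqref{marginal} give
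\begin{equation}\label{near2}
\Bigl|\int h_k'\bigl(\partial_k|f|^2-\partial_k|q|^2\bigr)dx\Bigr|
\lesssim\Bigl(\int_\R|h_k'|^2m_k^*\,dz\Bigr)^{1/2}\|w\|_{H^1}\lesssim\frac\delta L.
\end{equation}
Combining \eqref{near0}, \eqref{near1}, and \eqref{near2} with \eqref{Kneg}, we arrive at
\begin{equation}\label{near}
\mathcal R\le C_1\Bigl(e^{-R/2}+\eta_0+\frac1L+\frac B\varrho\Bigr)|K(f)|.
\end{equation}

\emph{Step 2: the case $\delta\ge\eta_0$.}
Here we estimate $\mathcal E_k(f)$ as in \cite{Y,LY}. Let $\beta=(d-1)(p-1)/4$, so that $\beta\le1$ by \eqref{range}. The Gagliardo--Nirenberg inequality on $\R^{d-1}$ gives
\[
\int|f(z,x')|^{p+1}\,dx'\lesssim m_k(z)^{\frac{p-1}2}\,m_k(z)^{1-\beta}\Bigl(\int|\nabla_{x'}f(z,x')|^2\,dx'\Bigr)^\beta.
\]
Since $h_k=1$ where $m_k\ge\theta_1$, it follows that
\[
\int(1-h_k)|f|^{p+1}\,dx\lesssim\theta_1^{\frac{p-1}2}\|f\|_{H^1}^2.
\]
Next, \eqref{hprime} and \eqref{marginal} give
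\[
\Bigl|\int h_k'\,\partial_k|f|^2\,dx\Bigr|\le2\Bigl(\int_\R|h_k'|^2m_k\,dz\Bigr)^{1/2}\|\partial_kf\|_{L^2}\lesssim\frac1L\|f\|_{H^1}^2.
\]
The first term of $\mathcal E_k(f)$ is nonpositive, and Lemma~\ref{corrector} gives
\[
|\T_N(f)|\lesssim\varrho^{-1}\bigl(\|f\|_{H^1}^2+\|f\|_{L^{p+1}}^{p+1}\bigr).
\]
Finally, $\|f\|_{H^1}^2\lesssim1+\delta\lesssim\eta_0^{-1}|K(f)|$ by \eqref{Kneg}, and $\|f\|_{L^{p+1}}^{p+1}\lesssim\|f\|_{H^1}^2+|K(f)|$ by \eqref{K}. Thus
\begin{equation}\label{far}
\mathcal R\le\frac{C_2}{\eta_0}\Bigl(\theta_1^{\frac{p-1}2}+\frac1L+\frac B\varrho\Bigr)|K(f)|.
\end{equation}

\emph{Step 3: choice of the parameters.}
Let $C_3=\max\{C_1,C_2,1\}$. First choose $R$ so that $C_3e^{-R/2}\le\frac14$. Next choose $\eta_0$ so that $C_3\eta_0\le\frac14$ and the earlier requirements on $\eta_0$ hold. Then choose $\theta_1$ satisfying \eqref{req}, and $L$, so that $\theta_1^{(p-1)/2}$ and $1/L$ are both at most $\eta_0/(4C_3)$. This fixes $\theta_0$ and $B$. Last, choose $\varrho_0\ge1$ so that $B/\varrho_0\le\eta_0/(4C_3)$. Then \eqref{near} and \eqref{far} both imply \eqref{goal}.

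It remains to prove \eqref{keyj}. If $\delta\le\eta_0$, then $j(q)=0$ gives $\|j(f)\|_{L^1}\lesssim\|w\|_{H^1}\lesssim\delta$. If $\delta\ge\eta_0$, then $\|j(f)\|_{L^1}\le\|f\|_{L^2}\|\nabla f\|_{L^2}\lesssim\sqrt\delta\lesssim\delta$, since $\eta_0$ is now fixed.
\end{proof}

\begin{corollary}\label{riccati}
Let $u$ be a solution satisfying \eqref{normal}, and let $I'\subset I$ be an interval on which $u(t)$ satisfies \eqref{region}. Then $|J|\lesssim\min\{\delta,\sqrt\delta\}$ on $I'$, and
\begin{equation}\label{decrease}
J(t_2)-J(t_1)\le-\frac{\nu-1}2\int_{t_1}^{t_2}\delta(t)\,dt\qquad\text{for }t_1<t_2\text{ in }I'.
\end{equation}
If moreover $\delta(t)\ge\alpha$ on $I'$ for some $\alpha\in(0,1]$, then
\begin{equation}\label{length}
|I'|\lesssim1+\log\frac1\alpha.
\end{equation}
\end{corollary}

\begin{proof}
The bound on $J$ follows from $|Y(t)|\le3B$ and \eqref{keyj}. Propositions~\ref{moving} and~\ref{key} give $D^+J\le-\frac{\nu-1}2\delta$, and hence \eqref{decrease}. If $\delta\ge\alpha$, then $\delta\gtrsim\alpha+|J|+J^2$. The increasing $C^1$ function
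\[
\Phi(\xi)=\int_0^\xi\frac{ds}{\alpha+|s|+s^2}
\]
therefore satisfies $D^+(\Phi\circ J)\le-c$ on $I'$, with $c=c(d,p)>0$. Since $\sup|\Phi|\lesssim1+\log(1/\alpha)$, we obtain \eqref{length}.
\end{proof}

\section{A rigidity result}\label{S:rigid}

On $\R^d$, the solution $Q^+$ has $\delta\in L^1(0,\infty)$. The boundary rules out this behavior.

\begin{proposition}\label{rigid}
Let $u$ be a solution on $[0,\infty)$ satisfying \eqref{hyp} and \eqref{normal}. Then $\int_0^\infty\delta(t)\,dt=\infty$.
\end{proposition}

\begin{proof}
By Corollary~\ref{sign}, $u(t)$ satisfies \eqref{region} for all $t\ge0$. Suppose that $\delta\in L^1(0,\infty)$. Let $\varphi$ be smooth, with $0\le\varphi\le1$, $\varphi=0$ on $\{|x|\le\frac12\}$, and $\varphi=1$ on $\{|x|\ge1\}$. Apply \eqref{mass} to $\varphi(\cdot/S)$ and use \eqref{keyj}. For all $t\ge0$,
\[
\int_{|x|\ge S}|u(t)|^2\,dx\le\int_{|x|\ge S/2}|u_0|^2\,dx+\frac CS\int_0^\infty\delta(t')\,dt'.
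\]
Fix $S$ so large that the right-hand side is at most $\frac12M(Q)$.

Choose times $t_n$ with $\delta(t_n)\to0$. By Lemma~\ref{modulation}, there are solitons $q_n$, centered at points $y_n$, such that $\|u(t_n)-q_n\|_{L^2}\to0$. At least half of the mass of $u(t_n)$ lies in $\{|x|\le S\}$, so the sequence $y_n$ is bounded. Let $D$ be a ball in the complement of $\Omega$. Since $Q$ is positive and continuous, $\inf_n\|q_n\|_{L^2(D)}>0$. But $u(t_n)=0$ on $D$, which is a contradiction.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume \eqref{normal}. By Corollary~\ref{sign}, condition \eqref{region} holds on all of $I$.

If $\g>0$, then \eqref{gap} and \eqref{length} give $|I|\lesssim1+\log(1/\g)$. Undoing the scaling multiplies time by $\lambda^2=(M(u_0)/M(Q))^{1/s_c}$. This proves \eqref{lifespan}.

Now let $\g=0$, and suppose that $[0,\infty)\subset I$. Assume first that $J(t_0)<0$ for some $t_0\ge0$. Since $J$ is decreasing, $\delta(t)\gtrsim|J(t)|\ge|J(t_0)|$ for all $t\ge t_0$. This contradicts \eqref{length}. Hence $J\ge0$ on $[0,\infty)$, and \eqref{decrease} gives
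\[
\frac{\nu-1}2\int_0^\infty\delta(t)\,dt\le J(0)<\infty.
\]
This contradicts Proposition~\ref{rigid}. Thus $I$ is bounded above. The solution $\overline{u(-t)}$ satisfies the same hypotheses, so $I$ is also bounded below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
By scaling and Corollary~\ref{sign}, the two products of norms cannot be equal. The first case is Theorem~\ref{T:scatter}. In the second case, Theorem~\ref{main} shows that the maximal lifespan is bounded. By the local theory, the gradient tends to infinity at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{above}]
We may assume that $u\ne0$ and that \eqref{normal} holds. Put $\varepsilon_0=\eta^2/E(Q)$, where $0<\eta\le\eta_0\le\frac14$ will be chosen below. Then \eqref{region} holds whenever $\delta(t)\ge\eta$. By \eqref{length}, the set of times at which $\delta(t)<\eta$ is unbounded. Let $t_0$ be one such time. We claim that $\delta(t)<1$ for all $t\ge t_0$, which proves the theorem.

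Suppose not. Then there are times $t_0<t_1<s_1<s_2<t_2$ such that
\begin{gather*}
\delta(t_1)=\delta(t_2)=\eta,\qquad\delta\ge\eta\ \text{ on }[t_1,t_2],\\
\delta(s_1)=\tfrac12,\qquad\delta(s_2)=1,\qquad\tfrac12\le\delta\le1\ \text{ on }[s_1,s_2].
\end{gather*}
On $[s_1,s_2]$ we have $\|u\|_{H^1}\lesssim1$, and hence $\|\partial_tu\|_{H^{-1}(\Omega)}\lesssim1$. By duality, $\|u(s_2)-u(s_1)\|_{L^2}^2\lesssim s_2-s_1$. On the other hand, conservation of energy gives
\[
\|u(s_2)\|_{L^{p+1}}^{p+1}-\|u(s_1)\|_{L^{p+1}}^{p+1}=\frac{p+1}4.
\]
Thus $\|u(s_2)-u(s_1)\|_{L^{p+1}}\gtrsim1$. By the Gagliardo--Nirenberg inequality, $\|u(s_2)-u(s_1)\|_{L^2}\gtrsim1$, and so $s_2-s_1\gtrsim1$. Corollary~\ref{riccati} on $[t_1,t_2]$ now yields
\[
1\lesssim\int_{t_1}^{t_2}\delta(t)\,dt\lesssim J(t_1)-J(t_2)\lesssim\eta,
\]
with constants independent of $\eta$. This is false when $\eta=\eta(d,p)$ is small enough.
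\end{proof}

\appendix
\section{Large mass outside a ball}\label{S:large}

Radial functions outside a ball obey one-dimensional estimates, by the inequality of Strauss \cite{S}. We record what this standard fact implies for condition \eqref{small}.

\begin{proposition}
Let $d\in\{2,3\}$, $1+\frac4d<p<5$, and $\Omega=\{|x|>R\}$. There is $C_0=C_0(d,p)$ such that for every $M\ge C_0R^{2s_c}$ there exists $u_0\in C_c^\infty(\Omega)$ with
\[
M(u_0)=M,\qquad E(u_0)+\frac{M(u_0)}{8R^2}<0,
\]
whose solution is global and bounded in $H^1_0(\Omega)$.
\end{proposition}

\begin{proof}
By scaling we may take $R=1$. Fix a radial $\phi\in C_c^\infty(\Omega)$ of unit mass, and let $u_0=\sqrt M\,\phi$. Since $p>1$, we have $E(u_0)+M/8<0$ for all large $M$. By uniqueness, the maximal solution $u$ is radial. A radial $f\in H^1_0(\Omega)$ satisfies
\[
|f(r)|^2\le2\int_r^\infty|f||f'|\,s^{d-1}\,ds\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2},\qquad r\ge1.
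\]
Therefore
\[
\frac12\|\nabla u(t)\|_{L^2}^2\le E(u_0)+CM^{\frac{p+3}4}\|\nabla u(t)\|_{L^2}^{\frac{p-1}2}.
\]
Since $p<5$, the gradient stays bounded, and the solution is global.
\end{proof}

\end{document}
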